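# Lower Bounds for Indexed Co-Word Problems of Solvable Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polycyclic group or a solvable Baumslag–Solitar group has a context-free co-word problem only if it is virtually abelian. The proof relies on semilinearity, which fails for indexed languages. We give lower bounds for two classes of indexed languages that are not semilinear. First, we show that a finitely generated virtually solvable subgroup of $\mathrm{GL}_m(\mathbb Q)$ is special co-ET0L, in the sense of Al Kohli, Holt and Rees, if and only if it is virtually abelian. Second, we show that no indexed grammar with derivations of linear size generates the co-word problem of $BS(1,n)$ for $|n|\ge 2$, of a lattice of Sol, or of $\mathrm{SL}_3(\mathbb Z)$. This result places no restriction on nondeterminism or copying, and follows from an interchange property of short derivations. We do not settle the case of unrestricted indexed grammars.

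## 1 Introduction

Muller and Schupp identified the groups with a context-free word problem as the virtually free groups [12]. Asking instead that the *co-word problem*, the set of words representing non-trivial elements, be context-free gives a much larger class. Holt, Rees, Röver and Thomas [9] introduced this class and found its first limits: a polycyclic group or a solvable Baumslag–Solitar group belongs to it only if it is virtually abelian. Their argument rests on Parikh's theorem.

Holt and Röver [10] moved to the indexed languages of Aho [2]. They proved that the Higman–Thompson groups and the bounded automata groups have indexed co-word problems. These results were later sharpened to ET0L languages [6, 5, 3]. Al Kohli, Holt and Rees [3] isolated the class of *special co-ET0L* groups, which contained all the co-ET0L groups known to them. It is closed under finitely generated subgroups, finite-index overgroups, direct products and free products.

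It is natural to ask whether the classification of [9] survives in the indexed setting. Parikh's theorem is no longer available, since indexed grammars can compute squares and exponentials. Shrinking arguments such as that of [7] do not suffice either. To refute a grammar for a co-word problem, one must turn a non-trivial word into a word that is *exactly* trivial.

We obtain such refutations in two settings. For special co-ET0L groups, we prove the full analogue of the classification, for all finitely generated virtually solvable linear groups over $\mathbb Q$. Here the automata may take arbitrarily long, but they are deterministic after an initial guess and must return to the same configuration after a trivial factor. For arbitrary nondeterministic indexed grammars, we prove that the co-word problems of $BS(1,n)$ with $|n|\ge2$, and of similar groups, require derivations of superlinear size. We know of no published lower bound for these groups in either setting. Whether they have an indexed co-word problem at all is not decided here.

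Section 2 fixes notation. Section 3 proves an interchange property for derivations of linear size, and Section 4 applies it to co-word problems. Section 5 treats special co-ET0L groups and is independent of Sections 3 and 4. Section 6 discusses what remains open. Two auxiliary lemmas are proved in the appendix.

## 2 Definitions and notations

**Groups.** The co-word problem of a group $G$ with finite inverse-closed generating set $\Sigma$ is the set of words of $\Sigma^*$ that do not represent $1$.

Throughout, $\lambda$ is a non-zero algebraic number that is not a root of unity, and $K=\mathbb Q(\lambda)$. We write $G_\lambda=\mathbb Z[\lambda^{\pm1}]\rtimes\mathbb Z$ for the group generated by the affine maps $a\colon y\mapsto y+1$ and $t\colon y\mapsto\lambda y$. Thus $G_n=BS(1,n)$ for an integer $n$ with $|n|\ge2$.

The *height* $e(u)$ of a word $u$ over $\{a^{\pm1},t^{\pm1}\}$ is its exponent sum in $t$. Its *value* is defined by $\mathrm{val}(a^{\pm1})=\pm1$, $\mathrm{val}(t^{\pm1})=0$ and
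$$\mathrm{val}(uv)=\mathrm{val}(u)+\lambda^{e(u)}\,\mathrm{val}(v).$$
A word is trivial in $G_\lambda$ if and only if its height and its value are both zero.

The *Heisenberg group* is the free nilpotent group of rank 2 and class 2.

**Indexed grammars.** An indexed grammar has finite sets $V$ of nonterminals, $\Sigma$ of terminals and $\Gamma$ of stack symbols, and a start symbol $S$. Its rules have four forms, which act as follows for every stack $\sigma\in\Gamma^*$:
$$A\sigma\Rightarrow B\sigma\,C\sigma,\qquad A\sigma\Rightarrow Bf\sigma,\qquad Af\sigma\Rightarrow B\sigma,\qquad A\sigma\Rightarrow b .$$
Here $f\in\Gamma$ and $b\in\Sigma\cup\{\varepsilon\}$. The second form is a *push* and the third is a *pop*. A derivation remains valid when the same word is added at the bottom of all its stacks.

Each node of a derivation tree carries a label $A\sigma$ and the rule applied to it. A node that applies a rule of the last form with $b\neq\varepsilon$ *emits* one position of the derived word.

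A grammar is *linear-time* if, for some constant $c$, each non-empty word $w$ of its language has a derivation tree with at most $c|w|$ nodes. This notion is unrelated to linear indexed grammars: a stack may be copied any number of times. All context-free languages have linear-time grammars, and so do $\{ww : w\in\Sigma^*\}$ and $\{b^{2^n} : n\ge 0\}$.

**Tree-width.** We use two standard facts [17]. Tree-width does not increase under taking minors, and the $m\times m$ grid has tree-width $m$ for $m\ge2$. An infinite graph has tree-width less than $k$ if all its finite subgraphs do.

## 3 Interchanging Factors in Short Derivations

We show that a word with a short derivation has many places that can be rewritten independently, and that these places can be specified with few bits. The counting follows the spirit of the context-free interchange lemma of Ogden, Ross and Winklmann [14].

### 3.1 Slots and layouts

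A *menu* of arity $j$ is a subset of $(\Sigma^*)^j$. A *slot* consists of $j$ disjoint non-empty intervals of positions, listed from left to right, together with a menu of arity $j$. A *layout* is a finite set of slots with pairwise disjoint positions.

**Definition 1.** A layout is *free* in a word $W$ if the following two conditions hold.

- The tuple of factors of $W$ in each slot belongs to the menu of that slot.
- Replacing these tuples simultaneously by arbitrary members of their menus always gives a word generated by the grammar.

Our constructions may produce empty intervals. We drop these and restrict the menu to the tuples whose corresponding components are empty.

**Proposition 2.** *Fix an indexed grammar and constants $C\ge1$ and $\theta>0$. There are integers $h\ge1$ and $k\ge3$, a finite set $\mathcal M$ of menus and, for all large $N$, sets of layouts $\mathcal L_2(N)$ and $\mathcal L_k(N)$ with the following properties.*

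1. *For $j\in\{2,k\}$, the set $\mathcal L_j(N)$ contains at most $2^{\theta N/j}$ layouts, each with at most $\theta N/j$ slots. Each of these slots has at most $j$ intervals, at most $h$ positions, and a menu in $\mathcal M$.*
2. *Let $W$ have a derivation tree with at most $CN$ nodes, and let $N$ positions of $W$ be marked. Then some layout in $\mathcal L_2(N)\cup\mathcal L_k(N)$ is free in $W$ and covers at least $N/3$ marked positions.*

The rest of this section proves the proposition. We construct a layout from each marked derivation tree, and define $\mathcal L_2(N)$ and $\mathcal L_k(N)$ as the sets of layouts arising in the two cases of the construction.

The two cases correspond to two kinds of stack symbols. Symbols that are popped many times are few, so we can afford to record them. Symbols that are popped few times cut the derivation along small interfaces.

### 3.2 Cuts and parts

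We may assume $|\Gamma|\ge2$. Choose $\epsilon>0$ with $2\epsilon\log_2|\Gamma|\le\theta/4$, and put
$$\kappa=\lceil C/\epsilon\rceil,\qquad D=\lceil 6C\rceil,\qquad k=(D+1)(\kappa+1).$$
Let $p_0$ be a large integer, let $p_{i+1}=p_i^4$, and put $h=2p_\kappa$. Constants hidden in $O(\cdot)$ may depend on the grammar, $C$ and $\theta$, but not on $p_0$. We first take $p_0$ large, and then $N$.

Fix a derivation tree with at most $CN$ nodes. Each push creates an occurrence of a stack symbol. Its *matching pops* are the nodes that pop this occurrence. Its *block* consists of the push itself and all descendants whose stack still contains the occurrence. Blocks are connected, and any two are nested or disjoint. The *size* of a push is the number of nodes in its block.

Each pop matches exactly one push, so at most $\epsilon N$ pushes have more than $\kappa$ matching pops. Also, for some $i<\kappa$, at most $\epsilon N$ pushes have their size in $[p_i,p_{i+1})$. Fix such an $i$ and write
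$$p=p_i,\qquad q=p^2,\qquad r=p^4.$$

A *cut* is a push of size at least $r$ with at most $\kappa$ matching pops. Hence:

$$\text{all but at most } 2\epsilon N \text{ of the pushes that are not cuts have size less than } p. \tag{1}$$

Next we partition the tree. Repeatedly select a lowest node whose remaining subtree has more than $q$ nodes, and set that subtree aside. Close the set of selected nodes under least common ancestors. The *parts* are the selected nodes, taken as singletons, and the connected components of the rest of the tree.

There are $O(N/q)$ parts, each with at most $q$ nodes. A part has at most one edge leading to a lower part, unless it is a single binary node. In that case it emits nothing.

A part is *clean* if it contains no cut and no matching pop of a cut.

### 3.3 First case: clean parts emit at least $N/3$ marked positions

Consider a clean part that emits at least one position. Write its root label as $A\tau\sigma$, where $\tau$ consists of the symbols of this stack that are popped somewhere in the part. Removing $\sigma$ from all stacks gives a derivation
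$$A\tau\Rightarrow^* u\,B\tau'\,v\qquad\text{or}\qquad A\tau\Rightarrow^* u,$$
according to whether there is a lower part.

We make a slot from the intervals occupied by $u$ and $v$. Its menu consists of all terminal pairs $(u',v')$ with $A\tau\Rightarrow^*u'B\tau'v'$, or of all terminal words $u'$ with $A\tau\Rightarrow^*u'$. Since $|\tau|\le q$ and $|\tau'|\le2q$, only finitely many menus arise. A replacement changes no label outside its part, so the layout is free.

It remains to count these layouts. The *reduced stack* of a node is its stack with the symbols pushed by cuts erased. We record:

- the index $i$ and the ordered tree of parts;
- for each part, its root nonterminal, the lengths of the words it emits, whether it is clean and, if so, $|\tau|$;
- for each part, the net effect on the reduced stack of the path from its root to the lower part, given as a number of symbols removed and a word pushed.

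The pushed word comes from pushes that are not cuts and whose symbols survive to the lower part. The blocks of these pushes are nested, so fewer than $p$ of them have size less than $p$. By (1), the pushed words have total length at most $2\epsilon N+O(pN/q)$. The number of records is therefore at most
$$\kappa\,|\Gamma|^{2\epsilon N+O(N/p)}\,q^{O(N/q)}\le2^{\theta N/2}.$$

A record determines the positions of all intervals and the reduced stack at the root of every part. For a clean part, neither $\tau$ nor $\tau'$ contains a symbol pushed by a cut. They are thus prefixes, of known length, of known reduced stacks. So the record determines the menus, and hence the layout. The layout has $O(N/q)\le\theta N/2$ slots, as required.

### 3.4 Second case: the other parts emit more than $2N/3$ marked positions

From now on, "block" means the block of a cut or the whole tree. The *zone* of a block is what remains after removing the smaller blocks it contains. Inclusion of blocks arranges the zones in a tree whose edges correspond to the cuts. A cut and its matching pops lie in the zone of that cut.

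Call a zone *large* if it has at least $r$ nodes. There are at most $CN/r$ large zones, and every leaf of the zone tree is large. In any finite tree, the sum over non-leaf vertices of the number of children minus one is less than the number of leaves. Hence at most $3CN/r$ edges of the zone tree meet a large zone, and at most $CN/(rD)$ zones have more than $D$ children.

Call a zone *ordinary* if it is not large and has at most $D$ children.

**Lemma 3.** *Ordinary zones emit at least $N/3$ marked positions.*

*Proof.* Let an unclean part meet a zone $Z$. If the part lies inside $Z$, it contains the cut of $Z$ or one of its matching pops. Otherwise it contains an edge of the derivation tree with exactly one end in $Z$. Such an edge enters a cut or leaves a matching pop of a cut. In either case, the part contains a cut or a matching pop associated with an edge of the zone tree incident with $Z$.

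So at most $3(\kappa+1)CN/r$ unclean parts meet a large zone. They contain $O(qN/r)\le N/6$ nodes in total. The zones that are not large but have more than $D$ children contain at most $CN/D\le N/6$ nodes. Subtracting both quantities from $2N/3$ gives the claim. ∎

The ordinary zones with exactly one child form maximal chains. There are $O(N/r)$ other zones, and therefore $O(N/r)$ chains. Divide each chain into consecutive *groups* of fewer than $2r$ nodes, all but the last having at least $r$ nodes. Every other zone is a group by itself. This gives a tree of $O(N/r)$ groups. A group made of ordinary zones is called ordinary; it has at most $D$ children.

We now view blocks as tuples of words, as in a multiple context-free grammar [15]. Remove the stack of the root of a block from all its labels. The block then gives a derivation
$$A\Rightarrow^*u_0E_1u_1\cdots E_mu_m,\qquad m\le\kappa, \tag{2}$$
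where the $E_i$ are the nonterminals at the children of its matching pops. Call $(A;E_1,\dots,E_m)$ the *sort* of the block. Call a tuple of terminal words *derivable* for this sort if it satisfies (2). The whole tree has $A=S$ and $m=0$.

A group is a block $B$ with some disjoint blocks $B_1,\dots,B_d$ removed. In the right-hand side of (2) for $B$, replace the $j$-th component contributed by $B_i$ by a variable $X_{i,j}$. This gives the *pattern* of the group. Erasing its terminals gives its *skeleton*.

A pattern is *sound* if substituting arbitrary derivable tuples of the sorts of the $B_i$ always gives a derivable tuple of the sort of $B$. The pattern of each group is sound, because each $B_i$ can be replaced by any derivation of its sort, with the surrounding stack added at the bottom.

We make one slot for each ordinary group. Its intervals are the terminal factors before, between and after the symbols of its skeleton. There are at most $\kappa+D(\kappa+1)+1=k$ of them, with fewer than $2r\le h$ positions in total. Its menu consists of all tuples that give a sound pattern with the same skeleton and sorts. Only finitely many menus arise. The layout is free, by induction from the leaves of the tree of groups.

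To count layouts, we record $i$, the tree of groups, and the sort, the skeleton and the lengths of the terminal factors of every group, ordinary or not. The skeletons have total length $O(N/r)$. The blocks $B_i$ are disjoint connected subsets of an ordered tree. So the variables of each $B_i$ occur in order, and those of different blocks form a non-crossing partition. A set of $m$ points has at most $4^m$ non-crossing partitions. Numbering the children of a group by first occurrence, we obtain $2^{O(N/r)}$ choices for the tree, the sorts and the skeletons.

The lengths are $O(N/r)$ non-negative integers with sum at most $CN$, which gives $2^{O(N\log r/r)}$ choices. These data determine the layout. For large $p_0$ there are thus at most $2^{\theta N/k}$ layouts, each with at most $\theta N/k$ slots. This completes the proof of Proposition 2. ∎

## 4 Co-Word Problems and Linear-Time Grammars

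**Theorem 4.** *If a finitely generated group contains some $G_\lambda$, then its co-word problem is not generated by a linear-time indexed grammar.*

This applies to $BS(1,n)$ for $|n|\ge2$. It also applies to $\mathbb Z^2\rtimes_M\mathbb Z$ for a hyperbolic matrix $M$, and hence to the lattices of Sol and to $\mathrm{SL}_m(\mathbb Z)$ for $m\ge3$.

To prove the theorem, we consider random words whose value is a fixed, highly divisible integer. If the slots of a free layout could change the value in enough directions, we could reach zero. So almost every slot must minimise a linear form over its menu. The following lemma, proved in Appendix A, shows that this is too unlikely.

**Lemma 5.** *There are $\eta>0$ and $\beta\ge0$, depending only on $\lambda$, with the following property. Let $\varphi\colon K\to\mathbb R$ be a non-zero $\mathbb Q$-linear map, and let $x_0,\dots,x_{m-1}$ be independent uniform signs. Then $\varphi(\sum_{i<m}x_i\lambda^i)$ takes each value with probability at most $2^{\beta-\eta m}$.*

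*Proof of Theorem 4.* The co-word problem of $G_\lambda$ is the inverse image of that of the ambient group under a non-erasing homomorphism. The usual product with a finite transducer gives a grammar for this inverse image whose derivation trees have the same shapes, so it preserves linear time. We may therefore assume that the co-word problem of $G_\lambda$ over $\{a^{\pm1},t^{\pm1}\}$ has a linear-time grammar, with constant $c\ge 1$.

Apply Proposition 2 with $C=3c$ and $\theta=\eta/(16(2+\beta))$. This fixes $h$, $k$ and $\mathcal M$.

*Choice of the value.* A *kind* consists of a menu of $\mathcal M$, a tuple $(u_1,\dots,u_j)$ in that menu of total length at most $h$, and integers $h_1,\dots,h_j\in[0,h]$. There are finitely many kinds. The *effects* of a kind are the elements
$$\sum_{i=1}^j\lambda^{h_i}\bigl(\mathrm{val}(u_i')-\mathrm{val}(u_i)\bigr)\in K,$$
where $(u_1',\dots,u_j')$ ranges over the tuples of the menu with $e(u_i')=e(u_i)$ for all $i$.

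Call a set $F$ of kinds *cancelling* if some negative integer is a sum of effects of kinds in $F$, with repetitions allowed. There are finitely many sets $F$. Taking a common multiple, we find integers $z,T\ge1$ such that, for each cancelling $F$, the number $-z$ is a sum of at most $T$ such effects.

Suppose that $F$ is not cancelling. Then $-1$ is not a non-negative rational combination of its effects. It is not a non-negative real combination in $K\otimes_{\mathbb Q}\mathbb R$ either, since a feasible rational linear program has a rational solution. The effects therefore generate a proper convex cone, which lies in a closed half-space. Fix a non-zero $\mathbb Q$-linear map $\varphi_F\colon K\to\mathbb R$ that is non-negative on all these effects.

*Test words.* Let $N$ be a large multiple of $2h$. Let the sequence $s_1,\dots,s_N$ consist alternately of $h$ copies of $+1$ and $h$ copies of $-1$. For a uniformly random $x\in\{\pm1\}^N$, put
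$$w(x)=a^{x_1}t^{s_1}\cdots a^{x_N}t^{s_N}.$$
This word has height zero. The heights of its prefixes lie in $[0,h]$ and do not depend on $x$. Let $c_l$ be the sum of the $x_i$ read at height $l$, and put
$$W(x)=w(x)\Bigl(\prod_{l=0}^h t^la^{-c_l}t^{-l}\Bigr)a^z.$$
Then $W(x)$ has height zero and value $z$, so the grammar generates it.

By Chebyshev's inequality, with probability tending to $1$ we have $|c_l|\le N^{2/3}$ for all $l$. Consider such an $x$. The suffix after $w(x)$ has length $o(N)$, so $W(x)$ has a derivation tree with at most $CN$ nodes. Mark the $N$ positions of the letters $a^{x_i}$. Proposition 2 gives a free layout in $\mathcal L_j(N)$, for some $j\in\{2,k\}$, that covers at least $N/3$ marked positions.

*Extremal slots.* Discard the $o(N)$ slots that meet the suffix. Each remaining slot has a kind, given by its menu, its contents and the heights at which its intervals begin. Let $F$ be the set of kinds that occur at least $T$ times. Discard the boundedly many slots of other kinds. The retained slots cover at least $N/4$ marked positions.

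The set $F$ is not cancelling. Otherwise we could realise effects with sum $-z$ in distinct slots. These replacements preserve heights, so their effects add up. Since the layout is free, the grammar would generate a trivial word.

Consequently, in each retained slot, the quantity
$$\varphi_F\Bigl(\sum_i\lambda^{h_i}\mathrm{val}(u_i)\Bigr) \tag{3}$$
is minimal among the tuples of the menu with the same heights $e(u_i)$. The numbers $h_i$ and $e(u_i)$ are determined by the positions of the slot. So the value of (3) is determined by $F$ and the slot, independently of $x$.

*Counting.* Fix $j$, a non-cancelling set $F$, a layout in $\mathcal L_j(N)$, and a subset of its slots that lies within the first $2N$ positions and covers at least $N/4$ marked positions. We bound the probability that (3) has the prescribed value in all these slots.

A slot with $m$ marked positions has an interval containing at least $m/j$ of them. This interval has length at most $h$, so the heights of its marked letters change direction at most once. It therefore contains at least $m/(2j)$ marked letters at distinct consecutive heights. Condition on all other letters, and apply Lemma 5 to the map $y\mapsto\varphi_F(\lambda^ly)$, where $l$ is the least of these heights. The probability for this slot is at most $2^{\beta-\eta m/(2j)}$.

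Different slots involve disjoint sets of signs. The probability for all slots is thus at most $2^{(\beta\theta-\eta/8)N/j}$. There are at most $2^{2\theta N/j}$ choices of the layout and the subset, and boundedly many choices of $F$ and $j$. The total probability is
$$O\bigl(2^{-\eta N/(16k)}\bigr).$$
But we showed that one of these events occurs with probability tending to $1$. This is a contradiction. ∎

## 5 Special Co-ET0L Groups

We recall the facts we need from [3, Section 2]. A group is *special co-ET0L* if its co-word problem is accepted by a special check-stack pushdown automaton. Such a machine first guesses a read-only check stack and reaches an *entry configuration*, which is not accepting. From then on it is deterministic.

Once the check stack is fixed, a configuration consists of a state and a pushdown word. Each move replaces at most one top symbol by a word of bounded length. States are either reading or non-reading. For a reading configuration $Q$, we write $Q^u$ for the first reading configuration reached after consuming $u$. We use two properties.

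- **(a)** If $Q$ is an entry configuration and $v$ is trivial in the group, then $Q^{uv}=Q^u$ unless the computation fails [3, property (P6)].
- **(b)** For each non-trivial word $w$ and each $n$, there is an entry configuration $Q$ such that $Q^w$ is accepting and no computation from $Q$ on a word of length at most $n$ fails [3, Lemma 2.1].

**Theorem 6.** *A special co-ET0L group contains neither the Heisenberg group nor any $G_\lambda$.*

We first turn the automaton into a family of group actions of bounded tree-width. We then show that commuting elements force large stabilisers in such actions. The use of tree-like configuration graphs to constrain a group goes back to Muller and Schupp [13] and, for nested stack automata, to Gilman and Shapiro [8].

**Lemma 7.** *Let $G$ be special co-ET0L. There is an integer $k$ such that every $g\ne1$ moves a point in some right $G$-set whose Schreier graph has tree-width less than $k$.*

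*Proof.* Fix a check stack. Let $m\ge1$ bound the length of the words pushed in one move. For each pushdown word $\gamma$, form the bag of all configurations with pushdown $\delta\gamma$ and $|\delta|\le m$. These bags, indexed by the tree of pushdown words, form a tree decomposition of the configuration graph. Their sizes are bounded by a constant $k$ that does not depend on the check stack.

By determinism, the non-reading configurations that lead to a given reading configuration form a tree directed towards it, and these trees are disjoint. Contracting them shows that the graph with edges $Q\to Q^b$, for reading configurations $Q$ and generators $b$, has tree-width less than $k$.

Let $w$ represent $g$, and choose $Q_n$ by (b) for each $n$. Fix a non-principal ultrafilter on $\mathbb N$. Write $u\equiv u'$ if $Q_n^u=Q_n^{u'}$ for almost all $n$. This is a right congruence. If $u$ and $u'$ represent the same element, then (a) gives
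$$u'\equiv u'(u'^{-1}u)=(u'u'^{-1})u\equiv u.$$
So $G$ acts on the congruence classes. The element $g$ moves the class of the empty word, since $Q_n^w$ is accepting and $Q_n$ is not. Each finite subgraph of the Schreier graph embeds in the graph of reading configurations for almost all $n$. ∎

**Lemma 8.** *Let a right $G$-set have a Schreier graph of tree-width less than $k$. Let $u,v\in G$ commute and have word length at most $R$. Then every point is fixed by some $u^pv^r$ with $(p,r)\ne(0,0)$ and $|p|,|r|\le2k(R+1)$.*

*Proof.* Put $M=2k(R+1)$. If the claim fails at $x$, the points $xu^pv^r$ with $0\le p,r\le M$ are distinct. Multiplication by $u$ and by $v$ makes them an $(M+1)\times(M+1)$ grid.

Fix words of length at most $R$ for $u$ and $v$. For a grid point $y$, let $P(y)$ be the union of the two paths from $y$ with these labels. Since every prefix acts as a permutation, each vertex lies in at most $2(R+1)$ of the sets $P(y)$.

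Take a tree decomposition of the union of these paths with bags of size at most $k$. Replace each bag by the set of grid points $y$ for which $P(y)$ meets it. Each $P(y)$ is connected and contains $y$, $yu$ and $yv$, so this is a tree decomposition of the grid. Its bags have size at most $M$, which is impossible. ∎

*Proof of Theorem 6.* Let $k$ be given by Lemma 7. In each of the two subgroups, we find a non-trivial element that fixes every point $x$ of every $G$-set of tree-width less than $k$. This contradicts Lemma 7.

*The Heisenberg group.* Let it be generated by $u$ and $v$, with $vuv^{-1}=uc$ and $c$ central in it. Apply Lemma 8 to $u$ and $c$, and let $M$ be the resulting bound. Among the points $xv^j$ with $0\le j\le(2M+1)^2$, two indices $j\ne j'$ give the same pair $(p,r)$. The stabiliser of $x$ then contains $u^pc^{r+jp}$ and $u^pc^{r+j'p}$.

It therefore contains $c^{(j-j')p}$ if $p\ne0$, and $c^r$ with $r\ne0$ if $p=0$. In both cases it contains $c^m$ for some $1\le m\le M'=M(2M+1)^2$. So $c^{M'!}$ fixes $x$.

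*The group $G_\lambda$.* The subgroup $\langle a,t^e\rangle$ is isomorphic to $G_{\lambda^e}$. Replacing $\lambda$ by a positive power of least degree, we may assume that $\mathbb Q(\lambda^e)=K$ for all $e\ge1$. Put $d=[K:\mathbb Q]$, and identify translations with elements of $K$.

The translations $1$ and $\lambda^i$ commute and have word length $O(i)$. By Lemma 8, each point is fixed by some $p+r\lambda^i$ with $(p,r)\neq(0,0)$ and $|p|,|r|=O(i)$. For large $i$, none of these translations is zero. Indeed, either $\lambda^i$ is irrational, or $\lambda$ is rational and the numerator or denominator of $\lambda^i$ grows exponentially. Fixing such an $i$ gives a finite set $U\subset K\setminus\{0\}$, independent of the action, such that every point is fixed by a member of $U$.

Choose $y_j\in U$ fixing $xt^j$. Then $\lambda^jy_j$ fixes $x$. By van der Waerden's theorem, $y_j$ is constant along an arithmetic progression of $d$ terms in $[0,J]$, where $J$ depends only on $d$ and $|U|$. So the stabiliser of $x$ contains
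$$\lambda^jy,\quad\lambda^{j+e}y,\quad\dots,\quad\lambda^{j+(d-1)e}y$$
for some $y\in U$ and bounded $j\ge0$ and $e\ge1$. These elements form a $\mathbb Q$-basis of $K$, so their integer span contains a positive integer. Only finitely many such bases can occur. A common multiple $z$ of the corresponding integers gives an element $a^z\neq1$ that fixes $x$ in every case. ∎

The next lemma is standard. We include a proof in Appendix B.

**Lemma 9.** *A finitely generated virtually solvable subgroup of $\mathrm{GL}_m(\mathbb Q)$ that is not virtually abelian contains the Heisenberg group or some $G_\lambda$.*

**Corollary 10.** *A finitely generated virtually solvable subgroup of $\mathrm{GL}_m(\mathbb Q)$ is special co-ET0L if and only if it is virtually abelian. In particular, this holds for all polycyclic groups and all groups $BS(1,n)$.*

*Proof.* Necessity follows from Theorem 6 and Lemma 9. Conversely, $\mathbb Z$ is special co-ET0L, and the class is closed under finite direct products and finite-index overgroups [3]. Polycyclic groups are linear over $\mathbb Z$ by [4], and $BS(1,n)$ is linear over $\mathbb Q$. ∎

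## 6 Perspectives

The main question is whether the time bound can be removed from Theorem 4. It is used in Section 3 to ensure that few symbols are popped many times and that the stack at each part has a short description. A slower grammar can store a large table of words on its stack and select an entry by a long run of pops that emit nothing. The choice of entry then carries as much information as the emitted word, and the count of Section 3.3 fails.

A second question is whether Theorem 4 holds for the Heisenberg group. Words of length $m$ take only polynomially many values in that group, so Lemma 5 has no analogue. Finally, our arguments do not cover the non-solvable groups $BS(m,n)$ with $|m|\neq|n|$.

## A Proof of Lemma 5

Write $Z(x)=\sum_{i<m}x_i\lambda^i$ and $d=[K:\mathbb Q]$. We first bound the probability of each value of $Z$. We then pass to linear forms by a blowing-up argument of the kind used in [1].

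By Kronecker's theorem, $K$ has an absolute value, archimedean or not, with $|\lambda|\ne1$. Choose $m_0$ such that $|\lambda|^{m_0}\ge2$ or $|\lambda|^{m_0}\le1/2$. A non-empty signed sum of distinct powers of $\lambda^{m_0}$ is non-zero, since its largest term exceeds the sum of the others. So $Z$, together with the signs $x_i$ for $m_0\nmid i$, determines the remaining signs. Hence
$$\Pr[Z=y]\le2^{-m/m_0}\qquad\text{for all }y\in K. \tag{4}$$

Composing $\varphi$ with a suitable $\mathbb Q$-linear map $\mathbb R\to\mathbb Q$, we may assume that it takes rational values and is still non-zero. The map
$$y\mapsto\bigl(\varphi(y),\varphi(\lambda y),\dots,\varphi(\lambda^{d-1}y)\bigr) \tag{5}$$
is injective, because $y,\lambda y,\dots,\lambda^{d-1}y$ span $K$ when $y\ne0$.

Let $H$ be the binary entropy function. Choose $\delta\in(0,1/2)$ with $d\,(H(\delta)+\delta)<1/m_0$, and put $\eta=\delta^2$. Suppose that $\varphi(Z)$ is constant on a set $X$ of probability at least $2^{-\eta m}$. Let $f(x)$ be the Hamming distance from $x$ to $X$.

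By the bounded differences inequality [11], each of the events $f\ge\mathbb Ef+s$ and $f\le\mathbb Ef-s$ has probability at most $\exp(-2s^2/m)$. The second bound, with $s=\mathbb Ef$, gives $\mathbb Ef\le0.6\,\delta m$. The first then gives $\Pr[f>\delta m]\le1/(2d)$ for large $m$.

When $f(x)\le\delta m$, the number $\varphi(Z(x))$ is obtained from its value on $X$ by adding terms $\pm2\varphi(\lambda^i)$ for at most $\delta m$ distinct indices $i$. It therefore lies in a set $Y$ with $|Y|\le2^{(H(\delta)+\delta)m}$.

Let $j<d$, and take further independent signs $x_m,x_{m+1},\dots$. The variable $\lambda^jZ$ has the same distribution as
$$Z-\sum_{i<j}x_i\lambda^i+\sum_{m\le i<m+j}x_i\lambda^i .$$
So, with probability at least $1-1/(2d)$, the number $\varphi(\lambda^jZ)$ lies in a set of size at most $4^d|Y|$. By the injectivity of (5), with probability at least $1/2$ the variable $Z$ lies in a set of size at most $(4^d|Y|)^d$. This contradicts (4) once $m\ge m_1$, where $m_1$ depends only on $\lambda$. Taking $\beta=\eta m_1$ also covers smaller $m$. ∎

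## B Proof of Lemma 9

By Selberg's lemma and the Lie–Kolchin–Mal'cev theorem [16], the group has a torsion-free subgroup $G_0$ of finite index whose derived subgroup $A$ is unipotent. Assume that $G_0$ contains neither the Heisenberg group nor any $G_\lambda$.

A non-abelian torsion-free nilpotent group contains the Heisenberg group: take a non-central element of its second centre, and an element that does not commute with it. So every nilpotent subgroup of $G_0$ is abelian. In particular $A$ is abelian. The logarithm embeds $A$ in a finite-dimensional rational vector space.

Let $t\in G_0$. Suppose that $t$ acts on $A\otimes\mathbb Q$ with an eigenvalue $\lambda$ that is not a root of unity. Choose a non-trivial $a\in A$ annihilated by the minimal polynomial of $\lambda$. Its conjugates under the powers of $t$ generate a copy of $\mathbb Z[\lambda^{\pm1}]$, and no non-trivial power of $t$ centralises it. Thus $\langle a,t\rangle\cong G_\lambda$, which we excluded.

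Hence some positive power $t^e$ acts unipotently on $A\otimes\mathbb Q$. The group $\langle A,t^e\rangle$ is then nilpotent, and so abelian. Let $Z$ be the centraliser of $A$ in $G_0$. The quotient $G_0/Z$ is a finitely generated abelian torsion group, so it is finite. Finally, $Z$ is nilpotent of class at most 2, and is therefore abelian. So the original group is virtually abelian. ∎
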